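\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bM}{\mathbf M}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Quasilinear Thermoelastic Plates with Second Sound:\\
Stability for Hinged, Clamped and Free Edges,\\ and Breakdown at Small Energy}
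\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a quasilinear Kirchhoff--Love plate with rotational inertia and Cattaneo heat conduction
in a bounded domain. Classical solutions are shown to be global and exponentially decaying when an
explicit product of a low and a high norm of the data is small. This holds in every dimension, for
hinged, clamped and free edges, and for every sufficiently smooth response $K$ with $K'(0)>0$.
The high norm cannot be left out. For hinged plates in any two- or three-dimensional domain, and
any smooth $K$ that is not affine near zero, there are smooth data, arbitrarily small in the low
norm, whose solutions break down. In one dimension the product condition is optimal up to a constant.
\end{abstract}

\noindent\textbf{Key words:} thermoelastic plates; second sound; exponential stability; breakdown of classical solutions.\\
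\textbf{MSC:} 35L57, 35B40, 35B44, 74F05, 74K20.

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and outer normal $\nu$.
Fix $\alpha,\beta,\gamma,\eta,\tau>0$ and a response function $K$ with $K(0)=0$ and $\kappa:=K'(0)>0$.
The deflection $w$, the thermal moment $\theta$ and the heat flux moment $\bq$ obey
\begin{align}
w_{tt}-\gamma\Delta w_{tt}+\Delta K(\Delta w)+\alpha\Delta\theta&=0,\label{p1}\\
\beta\theta_t+\Div\bq-\alpha\Delta w_t&=0,\label{p2}\\
\tau\bq_t+\bq+\eta\nabla\theta&=0\label{p3}
\end{align}
in $(0,\infty)\times\Omega$. On $\Gamma$ we impose $\theta=0$ and one of the conditions
\begin{align*}
&\text{(H) hinged:} && w=\Delta w=0,\\
&\text{(C) clamped:} && w=\partial_\nu w=0,\\
&\text{(F) free:} && \nu\cdot\bM\nu=0,\qquad
\partial_\nu\big(K(\Delta w)+\alpha\theta\big)+\Div_\Gamma(\bM\nu)_{\rm tan}=\gamma\partial_\nu w_{tt}.
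\end{align*}
Here $\bM=(K(\Delta w)+\alpha\theta)I+\mu(D^2w-\Delta w\,I)$, with $0<\mu\le\kappa$ in case (F) and $\mu=0$ otherwise.
For $d=2$, the Poisson ratio of the free plate is $1-\mu/\kappa$.

Under Fourier's law ($\tau=0$), Avalos and Lasiecka \cite{AL96,AL98} proved exponential stability of the linear plate
without mechanical damping, free edges included. Small solutions of the hinged quasilinear problem
were constructed in \cite{LW} for $\gamma=0$ and in \cite{LPW17} for $\gamma>0$.
With hyperbolic heat conduction, the linear hinged plate is exponentially stable if $\gamma>0$ \cite{GS,MRSV}.
Racke and Ueda \cite{RU} treated the nonlinear problem in $\R^d$ for small data.
Singularity formation in one-dimensional thermoelasticity with second sound is studied in \cite{HR}.

The closest work is that of Lasiecka, Pokojovy and Wan \cite{LPW}. They assume (H), $d\in\{2,3\}$ and $K''(0)=0$.
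They obtain global, exponentially decaying solutions when $(w,w_t,\theta,\bq)(0)$ has size $M$ in
$H^5\times H^4\times H^3\times H^3$ and is smaller than some $\delta(M)$ in a norm of order $H^3\times H^2\times H^1\times H^1$.
They regard $K''(0)=0$ as critical for such a statement \cite[Remark 5.4]{LPW}, and they list (C) and (F) as open problems.
We know of no later improvement. The present paper adds the following.
\begin{itemize}
\item The condition $K''(0)=0$ and the restriction on $d$ are removed, and (C) and (F) are covered.
\item The threshold is explicit: $\delta(M)=cM^{-1}$ suffices for $d=1,2$, and $\delta(M)=cM^{-3}$ for $d=3$.
\item The natural strengthening, with $\delta$ independent of $M$, is false. For $d=2,3$ it fails in every domain
and for every smooth $K$ that is not affine near $0$, including $K(z)=z+z^3$. For $d=1$ the power $M^{-1}$ is optimal.
\end{itemize}
We do not determine the optimal power of $M$ for $d\ge2$, and we prove breakdown only in case (H).

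As in \cite{DH,LPW}, we estimate time derivatives and recover spatial regularity from elliptic theory.
The main linear tool is a resolvent estimate that gains one power of the frequency, so that
the quasilinear term can be treated as a source in the observability inequality.
The breakdown proof combines the relative energy of Dafermos \cite{Da} and DiPerna \cite{Di} with a domain of dependence
argument in the spirit of Sideris \cite{Si}. It exploits the sign of the relative energy flux across a fastest front,
which also underlies the shock stability theory of Leger and Vasseur \cite{LV}.
Equation \eqref{p1} is nonlocal when solved for $w_{tt}$, so the domain of dependence is only approximate.

Section \ref{s:main} states the results and Section \ref{s:equiv} recasts the problem in operator form.
Sections \ref{s:local}, \ref{s:global} and \ref{s:blow} treat local existence, global existence and breakdown.
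The appendix contains an energy identity for the linearized equation.

\section{Main Results}\label{s:main}

Throughout,
\[
s=\lfloor d/2\rfloor+2,\qquad \vartheta=\frac{d}{2(s-1)}\in(0,1),\qquad K\in C^{s+1}(\R).
\]
We write $\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$ or of the space $\cH$ below.
We set $(v,\phi)_\gamma=\ip{v,\phi}+\gamma\ip{\nabla v,\nabla\phi}$, with norm $\|\cdot\|_\gamma$.

Let $V=H^2\cap H^1_0$ in case (H) and $V=H^2_0$ in case (C). In case (F), let $V$ consist of the functions in $H^2$
that are $(\cdot,\cdot)_\gamma$-orthogonal to all affine functions. This only removes a uniform rigid motion.
Equation \eqref{p1} with its boundary conditions is understood as
\begin{equation}\label{weak}
w(t)\in V,\qquad (w_{tt},\phi)_\gamma+\ip{\bM,D^2\phi}=0\quad\text{for all }\phi\in V.
\end{equation}
Let $\mathcal I$ be the largest open interval containing $0$ on which $K'>0$.
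In case (H), \eqref{weak} gives $K(\Delta w)=0$ on $\Gamma$, which means $\Delta w=0$ there when $\Delta w$ takes values in $\mathcal I$.

Split $\bq$ orthogonally into a part in $\nabla H^1_0$ and a divergence-free part.
The second part equals $e^{-t/\tau}$ times its initial value and does not enter \eqref{p1}--\eqref{p2}.
It may be arbitrary, and we drop it. With $V_1$ the closure of $V$ in $H^1$, the state $U=(w,v,\theta,\bq)$, $v=w_t$, then lies in
\[
\cH=V\times V_1\times L^2\times\nabla H^1_0,\qquad
\cH^k=\cH\cap\big(H^{k+2}\times H^{k+1}\times H^k\times(H^k)^d\big).
\]
We denote the Sobolev norm of $\cH^k$ by $\|\cdot\|_k$ and put $|U(t)|_k=\sum_{j=0}^k\|\partial_t^jU(t)\|_{k-j}$.

\begin{definition}
A \emph{classical solution} on $[0,T]$ is a function $U\in\bigcap_{j=0}^sC^j([0,T];\cH^{s-j})$ with $v=w_t$ and $\theta(t)\in H^1_0$
that satisfies \eqref{weak}, \eqref{p2} and \eqref{p3}. It is \emph{hyperbolic} if $\Delta w$ takes values in $\mathcal I$.
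A datum $U^0$ is \emph{compatible} if the time derivatives at $t=0$ of order $j\le s$, computed from the equations,
lie in $\cH^{s-j}$, and those of order $j<s$ satisfy the differentiated boundary conditions. The precise form is \eqref{compat}.
\end{definition}

In case (H), the maximal solutions of \cite{LPW} are hyperbolic classical solutions. The data admitted there are compatible,
and the norm required there to be small is equivalent to $\|U^0\|_1$.

\begin{theorem}[Global well-posedness]\label{t:global}
In each of the cases \textup{(H)}, \textup{(C)}, \textup{(F)} there is $\varepsilon>0$ such that every compatible datum with
\begin{equation}\label{small}
\|U^0\|_1^{1-\vartheta}\,\|U^0\|_s^{\vartheta}\le\varepsilon
\end{equation}
has a unique classical solution on $[0,\infty)$. This solution is hyperbolic.
\end{theorem}

\begin{theorem}[Exponential stability]\label{t:decay}
There are $C,\omega>0$, independent of the datum, such that these solutions satisfy
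\[
|U(t)|_k\le Ce^{-\omega t}\,\|U^0\|_1^{\frac{s-k}{s-1}}\,\|U^0\|_s^{\frac{k-1}{s-1}}\qquad(t\ge0,\ 1\le k\le s).
\]
If the semigroup of the linear system, with $K(z)=\kappa z$, has norm $O(e^{-\omega_0t})$ on $\cH$,
then also $|U(t)|_{s-1}=O(e^{-\omega_0t})$.
\end{theorem}

\begin{theorem}[Breakdown]\label{t:blow}
Assume \textup{(H)} and $K\in C^\infty$.
\begin{enumerate}
\item Let $d\in\{2,3\}$, and suppose that $K$ is not affine on any neighborhood of $0$. For every $\delta>0$ there is a smooth
compatible datum with $\|U^0\|_1+\|\Delta w^0\|_{L^\infty}<\delta$ that has no hyperbolic classical solution on $[0,\delta]$.
\item Let $d=1$ and $K''(0)\ne0$. There is $C_0$ such that, for every large $M$, some smooth compatible datum with
$\|U^0\|_2\le M$ and $\|U^0\|_1\le C_0/M$ has no global hyperbolic classical solution.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\|U^0\|_s\le M$, then \eqref{small} holds as soon as $\|U^0\|_1\le cM^{-\vartheta/(1-\vartheta)}$.
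This gives the thresholds in the introduction. Since $\|U^0\|_1\le C\|U^0\|^{1-1/s}\|U^0\|_s^{1/s}$,
smallness of the physical energy, which is one derivative weaker, also suffices for given $M$.
If $K'>0$ on $\R$, every classical solution is hyperbolic, so Theorem \ref{t:blow} asserts a loss of regularity in finite time.
\end{remark}

\section{Equivalent Transformation}\label{s:equiv}

We move the nonlinearity inside a fixed linear operator, whose domain contains the boundary conditions. The form
\[
\fa(w,\phi)=(\kappa-\mu)\ip{\Delta w,\Delta\phi}+\mu\ip{D^2w,D^2\phi}
\]
is an equivalent inner product on $V$. We norm $\cH$ by
$\|U\|^2=\fa(w,w)+\|v\|_\gamma^2+\beta\|\theta\|^2+\frac\tau\eta\|\bq\|^2$.

We use the standard regularity theorem for coercive variational problems, see \cite[\S9]{Ag}.
If $k\ge1$, $f\in V_1\cap H^k$, $g\in H^k$, and $w\in V$ satisfies $\fa(w,\phi)=(f,\phi)_\gamma+\ip{g,\Delta\phi}$ for all $\phi\in V$, then
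\begin{equation}\label{ell}
\|w\|_{H^{k+2}}\le C(\|f\|_{H^k}+\|g\|_{H^k}).
\end{equation}
In case (F) the identity extends to all $\phi\in H^2$. In case (H) it reads $\kappa\Delta w=g-(\gamma+A^{-1})f$,
where $A$ is the Dirichlet realization of $-\Delta$. It follows that the operator $\mathcal B:L^2\to V$ defined by
$\fa(\mathcal Bg,\phi)=\ip{g,\Delta\phi}$ is bounded from $H^k$ to $H^{k+2}$ for all $k\ge0$.

Define
\[
\cL U=\Big(-v,\ f,\ \tfrac1\beta(\Div\bq-\alpha\Delta v),\ \tfrac1\tau(\bq+\eta\nabla\theta)\Big),\qquad
(f,\phi)_\gamma=\fa(w,\phi)+\alpha\ip{\theta,\Delta\phi}\quad(\phi\in V).
\]
The domain $D(\cL)$ consists of those $U\in\cH$ for which $v\in V$, $\theta\in H^1_0$, $\Div\bq\in L^2$ and such an $f\in V_1$ exists.

\begin{lemma}\label{l:L}
The operator $\cL$ is maximal accretive and invertible, with $\operatorname{Re}\ip{\cL U,U}=\eta^{-1}\|\bq\|^2$.
For $k\ge0$, $\cL^{-1}:\cH^k\to\cH^{k+1}$ is bounded, and $\|\cL U\|_k\le C\|U\|_{k+1}$ on $D(\cL)\cap\cH^{k+1}$.
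In case \textup{(F)}, every $U\in D(\cL)$ satisfies
\begin{equation}\label{moment}
(\kappa-\mu)\Delta w+\mu\,\nu\cdot(D^2w)\nu=0\quad\text{on }\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
The identity follows by integrating by parts. To solve $\cL U=F\in\cH^k$, use the first, third, fourth and second equations in this order.
They determine uniquely $v\in H^{k+2}$, $\bq\in H^{k+1}$, $\theta\in H^{k+1}\cap H^1_0$ and, by \eqref{ell}, $w\in H^{k+3}$.
An invertible accretive operator is maximal.

Let $\bM_0$ be $\bM$ with $K(z)=\kappa z$. For $U\in D(\cL)$,
\[
(f,\phi)_\gamma=-\ip{\nabla(\kappa\Delta w+\alpha\theta),\nabla\phi}+\int_\Gamma\bM_0\nu\cdot\nabla\phi .
\]
In cases (H) and (F) we may prescribe $\partial_\nu\phi$ while $\phi|_\Gamma=0$ and $\|\phi\|_{H^1}$ is arbitrarily small.
Hence $\nu\cdot\bM_0\nu=0$, which gives \eqref{moment}. Thus $f$ solves a Dirichlet problem for $1-\gamma\Delta$ in cases (H) and (C),
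and a Neumann problem in case (F). The data are the field $\nabla(\kappa\Delta w+\alpha\theta)\in H^k$ and, in case (F),
$\Div_\Gamma(\bM_0\nu)_{\rm tan}\in H^{k-1/2}(\Gamma)$. So $\|f\|_{H^{k+1}}\le C\|U\|_{k+1}$.
The bounds for the other components are immediate.
\end{proof}

Put $z=\Delta w$, $N(z)=K(z)-\kappa z$ and $\cN(U)=(\mathcal BN(z),0,0,0)$. In all three cases the problem becomes
\begin{equation}\label{abs}
\cL^{-1}U_t+U+\cN(U)=0 .
\end{equation}

A \emph{jet} $\bU=(U_0,U_1,\dots)$ is a finite list of would-be time derivatives at one instant, and
$|\bU|_k=\sum_{j\le k}\|U_j\|_{k-j}$. Scalar jets are normed in the same way with $H^{k-j}$.
Products and compositions of jets are defined by the product and chain rules.
In particular $\cN(\bU)=(\cN_0,\cN_1,\dots)$, where $\cN_j$ depends only on $U_0,\dots,U_j$.
A datum $U_0$ is compatible precisely when it extends to a jet with $|\bU|_s<\infty$ and
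\begin{equation}\label{compat}
\cL^{-1}U_{j+1}+U_j+\cN_j=0\qquad(0\le j<s).
\end{equation}
For $j\ge1$ we write
\[
U_j+\cN_j=SU_j+\cR_j,\qquad S=I+\cN'(U_0).
\]
The operator $S$ is symmetric on $\cH$, because $\ip{\cN'(U_0)X,\tilde X}=\ip{N'(z_0)\Delta w_X,\Delta w_{\tilde X}}$.
The remainder $\cR_j$ has only a first component, which is $\mathcal B$ applied to a linear combination of terms
\begin{equation}\label{terms}
K^{(m)}(z_0)\,z_{j_1}\cdots z_{j_m},\qquad m\ge2,\quad j_i\ge1,\quad j_1+\dots+j_m=j .
\end{equation}
Since $s-1>d/2$, the Sobolev and H\"older inequalities give, for integers $r_i\ge0$ with $\sum r_i\le s-1$,
\begin{equation}\label{prod}
\|f_1\cdots f_m\|_{H^{s-1-\sum r_i}}\le C\prod_i\|f_i\|_{H^{s-1-r_i}} .
\end{equation}

\begin{lemma}\label{l:N}
Let $|\bU|_{s-1},|\tilde\bU|_{s-1}\le\varrho\le1$. Then
\begin{align}
|\cN(\bU)-\cN(\tilde\bU)|_k&\le C\varrho|\bU-\tilde\bU|_k\qquad(k\le s-1),\label{N1}\\
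|\cN(\bU)-\cN(\tilde\bU)|_s&\le C\varrho|\bU-\tilde\bU|_s+C(|\bU|_s+|\tilde\bU|_s)|\bU-\tilde\bU|_{s-1}.\label{N2}
\end{align}
Moreover $\|S-I\|\le C|\bU|_{s-1}$, and
\begin{equation}\label{N3}
|\cN(\bU)|_k+\|\cR_k\|\le C|\bU|_{s-1}|\bU|_k\qquad(1\le k\le s).
\end{equation}
There is $\varrho_0>0$ such that jets satisfying \eqref{compat} and $|\bU|_{s-1}\le\varrho_0$ obey
\begin{equation}\label{equiv}
|\bU|_k\simeq\|U_k\|\simeq\|U_0\|_k\qquad(1\le k\le s).
\end{equation}
Finally, if \eqref{compat} holds and $\|U_0\|_{s-1}$ is small enough, then $|\bU|_{s-1}\le C\|U_0\|_{s-1}$.
\end{lemma}

\begin{proof}
For scalar jets, \eqref{prod} gives $|fg|_k\le C|f|_{s-1}|g|_k$ when $k\le s-1$.
It also gives $|N'(z)|_{s-1}\le C|z|_{s-1}$ for bounded $|z|_{s-1}$, because $N'(0)=0$.
Taking one more derivative, we get $|fg|_s\le C(|f|_{s-1}|g|_s+|f|_s|g|_{s-1})$ and $|N'(z)|_s\le C|z|_s$.
Apply these bounds to $N(z)-N(\tilde z)=(z-\tilde z)\int_0^1N'(\tilde z+r(z-\tilde z))\,dr$ to obtain \eqref{N1} and \eqref{N2}.
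The bound on $S-I$ follows from $H^{s-1}\subset L^\infty$. Taking $\tilde\bU=0$ and using $\cR_k=\cN_k-(S-I)U_k$ gives \eqref{N3}.

By Lemma \ref{l:L} and \eqref{compat}, $\|U_j+\cN_j\|_{k-j}\simeq\|U_{j+1}\|_{k-j-1}$ for $j<k$. Iterating in either direction,
\[
|\bU|_k\le C\min\{\|U_k\|,\|U_0\|_k\}+C|\cN(\bU)|_k .
\]
By \eqref{N3} the last term is absorbed, which proves \eqref{equiv}.
For the final assertion, bound $\|U_{j+1}\|_{s-2-j}$ by induction on $j$, applying \eqref{N3} to the truncated jet $(U_0,\dots,U_j,0,\dots)$.
\end{proof}

We decrease $\varrho_0$ so that $|\bU|_{s-1}\le\varrho_0$ also implies $\|S-I\|\le\frac14$ and $z_0(\bar\Omega)\subset\mathcal I$.

\section{Local Well-Posedness}\label{s:local}

\begin{theorem}\label{t:local}
There is $\varrho_1\in(0,\varrho_0)$ such that every compatible datum whose jet $\bU^0=(U^0,\dots,U^s)$ satisfies
$|\bU^0|_{s-1}\le\varrho_1$ has a unique classical solution on some interval $[0,T]$.
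The time $T>0$ depends only on an upper bound for $|\bU^0|_s$.
\end{theorem}

\begin{proof}
We solve an evolution equation for the highest time derivative and an elliptic system for the others.

\step{Step 1: The elliptic system.}
For $Z\in\cH$, consider the following equations for $\bU=(U_0,\dots,U_{s-1})$:
\begin{equation}\label{chart}
\cL^{-1}U_{j+1}+U_j+\cN_j=0\quad(j\le s-2),\qquad U_{s-1}+\cN_{s-1}=Z .
\end{equation}
The linear part is triangular and boundedly invertible for $|\cdot|_{s-1}$. The nonlinear part is $C^1$ and satisfies \eqref{N1}.
So for $\|Z\|<\varrho_2$, with $\varrho_2$ small, the contraction principle gives a unique small solution $\bU=\Psi(Z)$.
The linearization of \eqref{chart} at $\Psi(Z)$ is uniformly invertible, so $\Psi$ is $C^1$ with bounded derivative.

If $Z=-\cL^{-1}W$ with $W\in\cH$, then \eqref{N3} keeps the iterates bounded in the stronger norm, and $|(\bU,W)|_s\le C\|W\|$.
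By \eqref{N2}, the map $W\mapsto(\bU,W)$ is locally Lipschitz for $|\cdot|_s$.
Choose $\varrho_1$ so small that $Z^0=-\cL^{-1}U^s$ satisfies $\|Z^0\|\le\varrho_2/2$ and $\Psi(Z^0)=(U^0,\dots,U^{s-1})$.

\step{Step 2: Approximation.}
Let $J_n=(I+\cL/n)^{-1}$. Then $\|J_n\|\le1$, and $\cL J_n$ is bounded and accretive. Solve the ordinary differential equation in $\cH$
\[
W_t+\cL J_nY=0,\qquad Y=SW+\cR_s,\qquad W(0)=U^s,
\]
where $S$ and $\cR_s$ are evaluated at $\bU=\Psi(Z)$ with $Z=-\cL^{-1}W$. Since $Z_t=J_nY$, we have
\[
\|Z_t\|+|\partial_t\bU|_{s-1}\le C\|W\| .
\]
Differentiate the terms \eqref{terms} in time. In \eqref{prod}, a factor $z_j$ with $j\ge1$ has $r_i=j-1$, and a factor $\partial_tz_j$ has $r_i=j$.
These numbers add up to at most $s-1$. Hence
\[
\|S_t\|+\|\partial_t\cR_s\|\le C(1+\|W\|)^{s+1}.
\]
For small $\varrho_2$, \eqref{N3} shows that $\frac12\ip{SW,W}+\ip{\cR_s,W}\simeq\|W\|^2$. The derivative of this quantity is
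\[
-\ip{\cL J_nY,Y}+\tfrac12\ip{S_tW,W}+\ip{\partial_t\cR_s,W}\le C(1+\|W\|)^{s+3}.
\]
So $W=W_n$ is bounded uniformly in $n$, and $\|Z\|\le3\varrho_2/4$, on an interval $[0,T]$ that depends only on a bound for $\|U^s\|$.

\step{Step 3: The limit.}
The $Z_n$ are bounded in $\cH^1$ and uniformly Lipschitz in $\cH$. Along a subsequence, $Z_n\to Z$ in $C([0,T];\cH)$
and $W_n(t)\rightharpoonup W(t)$ for each $t$, with $W$ weakly continuous. Then $\bU_n\to\bU=\Psi(Z)$ in $|\cdot|_{s-1}$.
The operators $S$ converge in norm. The terms \eqref{terms} are bounded in $L^2$ and converge in measure, hence weakly.
Since $J_n^*\to I$ strongly, we obtain
\[
\partial_t\cL^{-1}W+SW+\cR_s=0,
\]
with $S$ and $\cR_s$ Lipschitz in $t$. By Lemma \ref{l:energy}, $W\in C([0,T];\cH)$.
Therefore $(\bU,W)$ is continuous for $|\cdot|_s$, $Z_t=Y$ is continuous, and $\bU$ is $C^1$ for $|\cdot|_{s-1}$.

By the chain rule and \eqref{chart}, both $\partial_t\bU$ and $(U_1,\dots,U_{s-1},W)$ solve the linearization of \eqref{chart}
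with right-hand side $(0,\dots,0,Y)$. They must coincide. Thus $U_0$ is a classical solution of \eqref{abs}.

\step{Step 4: Uniqueness.}
The difference $X=U-\tilde U$ of two solutions satisfies $\cL^{-1}X_t+\bar SX=0$, where $\bar S=I+\int_0^1\cN'(\tilde U+rX)\,dr$.
If the solutions agree at a time when $|U|_{s-1}\le\varrho_0$, then $\bar S\ge\frac12$ for a short time afterwards.
Lemma \ref{l:energy} and Gronwall's inequality give $X=0$ there. A continuity argument finishes the proof.
\end{proof}

\section{Global Existence and Long-Time Behavior: Proof of Theorems \ref{t:global} and \ref{t:decay}}\label{s:global}

\begin{lemma}[Resolvent estimate]\label{l:res}
For all $\xi\in\R$ and all $Y=(w,v,\theta,\bq)$ in the complexification of $D(\cL)$,
\[
\|Y\|\le C\Big(\|\bq\|+\frac{\|(i\xi+\cL)Y\|}{1+|\xi|}\Big).
\]
\end{lemma}

\begin{proof}
Otherwise there are sequences, whose index we suppress, with $\|Y\|=1$, $\bq\to0$ and $\|(i\xi+\cL)Y\|=o(1+|\xi|)$.
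By Lemma \ref{l:L}, $\|Y\|_1\le C(1+|\xi|)$.

\step{Step 1: Bounded frequencies.}
If $\xi$ is bounded, compactness gives a limit $Y\ne0$ with $(i\xi+\cL)Y=0$ and $\bq=0$. Here $\xi\ne0$, since $\cL$ is injective.
The fourth, third and first equations give in turn $\theta=0$, $\Delta v=0$ and $\Delta w=0$.
Testing the second equation with $\phi\in C_c^\infty(\Omega)$ gives $\xi^2w=0$. Thus $Y=0$, a contradiction.

\step{Step 2: High frequencies.}
After conjugation we may assume $h=1/\xi\downarrow0$. Then $\|Y\|_1=O(1/h)$, and
\begin{align*}
w+ihv&\to0\ \text{ in }H^2,& iv+hf&\to0\ \text{ in }H^1,\\
i\beta\theta+h\Div\bq-\alpha h\Delta v&\to0\ \text{ in }L^2,& h\nabla\theta&\to0\ \text{ in }L^2 .
\end{align*}
Testing the third relation with $\theta\in H^1_0$ gives
\[
\beta\|\theta\|^2\le h\|\nabla\theta\|(\|\bq\|+\alpha\|\nabla v\|)+o(1)\to0 .
\]
Consequently $h\Div\bq-i\alpha\Delta w\to0$ in $L^2$, and
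\[
\alpha\|\Delta w\|^2\le h\|\bq\|\|\nabla\Delta w\|+h\|\bq\|_{L^2(\Gamma)}\|\Delta w\|_{L^2(\Gamma)}+o(1).
\]
The trace inequality $\|g\|_{L^2(\Gamma)}^2\le C\|g\|\|g\|_{H^1}$ gives $\|\bq\|_{L^2(\Gamma)}=o(h^{-1/2})$
and $\|\Delta w\|_{L^2(\Gamma)}=O(h^{-1/2})$. Hence $\Delta w\to0$ in $L^2$.
In cases (H) and (C), and in case (F) with $d=1$, this means $w\to0$ in $V$.

\step{Step 3: The free edge for $d\ge2$.}
The trace inequality now gives $\|\Delta w\|_{L^2(\Gamma)}=o(h^{-1/2})$.
On $\Gamma$ we have $\Delta w=\nu\cdot(D^2w)\nu+\Delta_\Gamma w+(\Div_\Gamma\nu)\partial_\nu w$. So \eqref{moment} becomes
\[
\Delta_\Gamma w=\tfrac\kappa\mu\Delta w-(\Div_\Gamma\nu)\partial_\nu w,
\]
and $\|w\|_{H^2(\Gamma)}=o(h^{-1/2})$. For $\epsilon>0$, let $\pi$ be the spectral projection of $(1-\Delta_\Gamma)^{1/2}$ onto $[0,\epsilon/h]$.
Write $w=(1-\pi)w+\pi(w+ihv)-ih\pi v$ on $\Gamma$. Then
\[
\|w\|_{H^{3/2}(\Gamma)}\le(h/\epsilon)^{1/2}\|w\|_{H^2(\Gamma)}+o(1)+\epsilon\|v\|_{H^{1/2}(\Gamma)}\le o(1)+C\epsilon .
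\]
Hence $\|w\|_{H^2}\le C(\|\Delta w\|+\|w\|_{H^{3/2}(\Gamma)})\to0$.

\step{Step 4: Conclusion.}
Since $hv$ is bounded in $V$, we have $(hf,v)_\gamma=\fa(w,hv)+\alpha\ip{\theta,h\Delta v}\to0$.
Thus $v\to0$ in $H^1$, contradicting $\|Y\|=1$.
\end{proof}

\begin{lemma}[Observability]\label{l:obs}
Let $W,G\in C([t_1,t_2];\cH)$ satisfy $\partial_t\cL^{-1}W+W+G=0$, and let $\bq$ be the last component of $W$.
Then, with $C$ independent of the interval,
\[
\int_{t_1}^{t_2}\|W\|^2dt\le C\Big(\|W(t_1)\|^2+\|W(t_2)\|^2+\int_{t_1}^{t_2}\big(\|\bq\|^2+\|G\|^2\big)dt\Big).
\]
\end{lemma}

\begin{proof}
Extend $W$ and $G$ by zero and take the Fourier transform in $t$. Then $Y=\hat W+\hat G$ lies in $D(\cL)$, and
\[
(i\xi+\cL)Y=i\xi\hat G+e^{-i\xi t_1}W(t_1)-e^{-i\xi t_2}W(t_2).
\]
Lemma \ref{l:res} gives
\[
\|\hat W\|\le C\big(\|\hat\bq\|+\|\hat G\|+(1+|\xi|)^{-1}(\|W(t_1)\|+\|W(t_2)\|)\big).
\]
Square, integrate in $\xi$ and apply Plancherel's theorem.
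\end{proof}

\begin{proof}[Proof of Theorems \ref{t:global} and \ref{t:decay}]
Let $U^0\ne0$, and write $U_j=\partial_t^jU$. Put
\[
\lambda=\Big(\frac{\|U^0\|_s}{\|U^0\|_1}\Big)^{1/(s-1)}\ge1,\qquad \cE(t)^2=\sum_{j=1}^s\lambda^{2-2j}\|U_j(t)\|^2 .
\]
Interpolation gives $\|U^0\|_k\le C\lambda^{k-1}\|U^0\|_1$ for $1\le k\le s$. Condition \eqref{small} says $\lambda^{d/2}\|U^0\|_1\le\varepsilon$.
Since $s-2\le d/2$, we get $\|U^0\|_{s-1}\le C\varepsilon$. So Lemma \ref{l:N} yields
\[
|U(0)|_{s-1}\le C\varepsilon,\qquad \cE(0)\le C\|U^0\|_1,\qquad\lambda^{d/2}\cE(0)\le C\varepsilon,
\]
and Theorem \ref{t:local} applies. Consider an interval $[0,T]$ on which
\begin{equation}\label{boot}
|U|_{s-1}\le\varrho_1,\qquad\lambda^{d/2}\cE\le\varepsilon_1,
\end{equation}
where $\varepsilon_1\le1$ will be chosen small. All constants below are independent of $\lambda$ and $T$.

\step{Step 1: Nonlinear terms.}
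By \eqref{equiv},
\begin{equation}\label{levels}
|U|_k\le C\lambda^{k-1}\cE\quad(1\le k\le s),\qquad\text{so}\qquad|U|_{s-1}\le C\varepsilon_1 .
\end{equation}
Then \eqref{N3} gives $\|\cN_j\|+\|\cR_j\|\le C\varepsilon_1\lambda^{j-1}\cE$.

Let $\|f\|_{k,\lambda}=\sum_{i\le k}\lambda^{-i}\|f\|_{H^i}$. By \eqref{levels}, $\|z_j\|_{s-j,\lambda}\le C\lambda^{j-1}\cE$ for $1\le j\le s$.
The dilates $\lambda\Omega$, $\lambda\ge1$, satisfy a uniform cone condition, so \eqref{prod} and the Sobolev embedding hold on them with uniform constants.
Scaling back gives $\|z_1\|_{L^\infty}\le C\lambda^{d/2}\cE$ and, if $m\ge2$, $j_i\ge1$ and $\sum j_i=j+1\le s+1$,
\[
\|z_{j_1}\cdots z_{j_m}\|\le C\lambda^{(m-1)d/2}\prod_i\big(\lambda^{j_i-1}\cE\big)
\le C\varepsilon_1^{m-1}\lambda^{j+1-m}\cE\le C\varepsilon_1\lambda^{j-1}\cE .
\]
These are the products that occur in $\partial_t\cR_j$. Hence
\[
\|S_t\|\le C\varepsilon_1,\qquad\|\partial_t\cR_j\|\le C\varepsilon_1\lambda^{j-1}\cE .
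\]

\step{Step 2: Energy and observability.}
For $1\le j\le s$ we have $\partial_t\cL^{-1}U_j+SU_j+\cR_j=0$, and the last component of $SU_j+\cR_j$ is $\bq_j$.
Apply Lemma \ref{l:energy}, multiply by $\lambda^{2-2j}$ and sum over $j$. For small $\varepsilon_1$ the resulting energy is equivalent to $\cE^2$.
With $\mathcal D=\sum_j\lambda^{2-2j}\|\bq_j\|^2$ and $0\le t_1\le t_2\le T$, we obtain
\[
\cE(t_2)^2+\int_{t_1}^{t_2}\mathcal D\le C\cE(t_1)^2+C\varepsilon_1\int_{t_1}^{t_2}\cE^2 .
\]
Lemma \ref{l:obs}, applied with $W=U_j$ and $G=\cN_j$, gives
\[
\int_{t_1}^{t_2}\cE^2\le C\Big(\cE(t_1)^2+\cE(t_2)^2+\int_{t_1}^{t_2}\mathcal D\Big)+C\varepsilon_1^2\int_{t_1}^{t_2}\cE^2 .
\]
Fixing $\varepsilon_1$ small, we conclude that
\begin{equation}\label{datko}
\cE(t_2)^2+\int_{t_1}^{t_2}\cE^2\le C_*\cE(t_1)^2 .
\end{equation}

\step{Step 3: Continuation and decay.}
By \eqref{datko} and \eqref{levels}, both quantities in \eqref{boot} are at most $C\varepsilon$.
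For small $\varepsilon$ they never reach the bounds in \eqref{boot}. Also $|U|_s\le C\|U^0\|_s$.
Theorem \ref{t:local} therefore continues the solution for all time, and it is unique and hyperbolic.

From \eqref{datko},
\[
(t_2-t_1)\cE(t_2)^2\le C_*\int_{t_1}^{t_2}\cE^2\le C_*^2\cE(t_1)^2 .
\]
So $\cE$ at least halves on every interval of length $4C_*^2$, and $\cE(t)\le Ce^{-\omega t}\|U^0\|_1$.
Together with \eqref{levels}, this is the estimate of Theorem \ref{t:decay}.

\step{Step 4: The linear rate.}
The function $Y=U_{s-1}+\cN_{s-1}$ satisfies $\|Y\|\simeq|U|_{s-1}$ and $Y_t+\cL Y=\cN_s$.
By \eqref{N3}, $\|\cN_s\|\le C|U|_s\|Y\|$. Duhamel's formula and Gronwall's inequality give
\[
e^{\omega_0t}\|Y(t)\|\le C\|Y(0)\|\exp\Big(C\int_0^\infty|U|_s\,dt\Big)<\infty .\qedhere
\]
\end{proof}

\section{Breakdown: Proof of Theorem \ref{t:blow}}\label{s:blow}

The datum will be a thin slab carrying a plane wave. Ahead of a certain front, a classical solution has to follow an explicit simple wave.
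That wave draws energy across the front, and eventually it holds more energy than the datum had.

Assume (H) and $0\in\Omega$. Let $U$ be a hyperbolic classical solution, and set
\[
\bu=\nabla\psi,\qquad\psi=v+\gamma^{-1}A^{-1}v .
\]
Equation \eqref{p1} reads $\gamma\psi_t=K(z)+\alpha\theta$. Therefore
\begin{equation}\label{first}
\begin{aligned}
z_t-\Div\bu&=v/\gamma,&\gamma\bu_t-\nabla(K(z)+\alpha\theta)&=0,\\
\beta\theta_t+\Div\bq-\alpha\Div\bu&=\alpha v/\gamma,\qquad&\tau\bq_t+\eta\nabla\theta&=-\bq .
\end{aligned}
\end{equation}
For $P=(z,\bu,\theta,\bq)$, the left-hand sides define a system $P_t+\sum_iB_i(P)\partial_iP$
that is symmetrized by $\operatorname{diag}(K'(z),\gamma,\beta,\tau/\eta)$.
In every direction, the largest modulus of a characteristic speed is the largest root $c$ of
\begin{equation}\label{speed}
(\beta\tau c^2-\eta)(\gamma c^2-K'(z))=\alpha^2\tau c^2 .
\end{equation}
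This root satisfies $\beta\tau c^2>\eta$. In that range, $K'(z)=\gamma c^2-\alpha^2\tau c^2/(\beta\tau c^2-\eta)$
has a positive derivative with respect to $c$. Hence $dc/dz\ne0$ wherever $K''(z)\ne0$.

For $d=1$ put $b=0$. For $d=2,3$ choose $b$ with $K''(b)\ne0$, which can be done with $|b|$ arbitrarily small.
Let $\Phi(z|\bar z)=\int_{\bar z}^z(K(r)-K(\bar z))\,dr$, which is nonnegative for $z,\bar z\in\mathcal I$, and let
\[
e(P)=\Phi(z|b)+\tfrac\gamma2|\bu|^2+\tfrac\beta2\theta^2+\tfrac\tau{2\eta}|\bq|^2 .
\]

\step{Step 1: A simple wave.}
Write $c(\zeta)$ for the speed at $z=b+\zeta$. Define $\Pi(\zeta)=(b+\zeta,\Pi_u\mathbf e_1,\Pi_\theta,\Pi_q\mathbf e_1)$ by $\Pi(0)=(b,0,0,0)$ and
\[
\Pi_u'=-c,\qquad\Pi_\theta'=(\gamma c^2-K')/\alpha,\qquad\Pi_q'=\eta\Pi_\theta'/(\tau c).
\]
If $\zeta(t,y_1)$ solves $\zeta_t+c(\zeta)\zeta_{y_1}=0$, then \eqref{speed} shows that $\Pi(\zeta)$ solves \eqref{first} with zero right-hand side.
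The function $e_0=e\circ\Pi$ has a nondegenerate minimum at $0$, with $e_0(0)=0$.

We use a small parameter $\epsilon$, a large parameter $\Lambda$, and a small amplitude $a$ whose sign makes
$g:=c(0)-c(a)$ positive. Then $g\simeq|a|$. Set
\[
T=1/g,\qquad L=\Lambda T,\qquad\sigma=c(a)+g/8 .
\]
Take $\phi\in C_c^\infty(-\epsilon,2)$ with $0\le\phi\le1$, equal to $1$ on $[0,1]$ and nonincreasing on $[1,2]$.
Let $\tilde\phi=\phi$ on $[0,\infty)$ and $\tilde\phi=1$ on $(-\infty,0]$.

Since $c(a\tilde\phi)$ is nondecreasing, the solution $\tilde\zeta$ of $\zeta_t+c(\zeta)\zeta_{y_1}=0$ with datum $a\tilde\phi$ is smooth for $t\ge0$.
It equals $a$ for $y_1\le1+c(a)t$ and $0$ for $y_1\ge2+c(0)t$.
For $t\le T$, each of its derivatives is $O(|a|)$. Put $\tilde P=\Pi(\tilde\zeta)$.

The density $e_0(\tilde\zeta)$ is conserved, with flux $\int_0^{\tilde\zeta}c\,e_0'$.
The front $y_1=\sigma t$ stays in the region $\tilde\zeta=a$ for $t\le T$. Since $\int_0^1(1-r)2r\,dr=\frac13$, we find for small $a$
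\begin{equation}\label{gain}
\frac d{dt}\int_{\sigma t}^\infty e_0(\tilde\zeta)\,dy_1=\int_0^a(c(\zeta)-\sigma)e_0'(\zeta)\,d\zeta
=\Big(\frac13-\frac18+O(a)\Big)g\,e_0(a)\ge\frac{g\,e_0(a)}5 .
\end{equation}
For $0\le t\le T$ and $0\le\rho\le1$, define the boxes
\[
D_\rho(t)=\big\{y:\ y_1>\sigma t+\rho,\ \ \max_i|y_i|<L-2c(0)t-\rho\big\}.
\]
For large $\Lambda$ their sides have lengths between $L/2$ and $2L$, and their right faces lie beyond the support of $\tilde\zeta$.

\step{Step 2: The datum.}
Take $\chi\in C_c^\infty(-1-\epsilon,1+\epsilon)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Define
\[
\zeta^0(y)=a\phi(y_1)\prod_{i\ge2}\chi(y_i/L),\qquad
\psi_*(y)=-\chi(y_1/L)\int_{y_1}^\infty\Pi_*\big(\zeta^0(r,y_2,\dots)\big)\,dr\quad(*=u,q),
\]
and $P^0=(b+\zeta^0,\nabla\psi_u,\Pi_\theta(\zeta^0),\nabla\psi_q)$.
Then $P^0-\Pi(0)$ is supported in $[-2L,2L]^d$, $P^0=\Pi(\zeta^0)+O(|a|/L)$, and $P^0=\tilde P(0)$ on $D_0(0)$.

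Let $I_0=\int_0^\infty e_0(a\phi)\,dy_1\le2e_0(a)$. Using \eqref{gain} for the second line, we have
\begin{align*}
\int_{\R^d}e(P^0)&\le(2L)^{d-1}(1+\epsilon)^{d-1}\big(I_0+\epsilon e_0(a)\big)+C_{\epsilon,\Lambda}|a|^{5/2}L^{d-1},\\
\int_{D_0(T)}e(\tilde P(T))&\ge(2L)^{d-1}\big(1-2c(0)/\Lambda\big)^{d-1}\big(I_0+e_0(a)/5\big).
\end{align*}
We fix $\epsilon$ small and $\Lambda$ large. Then, for all small $a$,
\begin{equation}\label{gap}
\int_{D_0(T)}e(\tilde P(T))-\int_{\R^d}e(P^0)\ge\tfrac1{10}L^{d-1}e_0(a).
\end{equation}

Take $\chi_0\in C_c^\infty(\Omega)$ with $0\le\chi_0\le1$ and $\chi_0=1$ near $0$. For small $R>0$, define $U^0$ by
\[
(z,\bu,\theta,\bq)(0,x)=(b\chi_0(x),0,0,0)+P^0(x/R)-\Pi(0).
\]
Thus $w^0=-A^{-1}z^0$ and $v^0=(1+\gamma^{-1}A^{-1})^{-1}\big[R\psi_u(\cdot/R)\big]$.
Let $\bar U^0$ be the datum that corresponds to $(b\chi_0,0,0,0)$.

Both data are smooth and compatible. Indeed, $z^0$, $K(z^0)$, $\theta^0$, $\bq^0$ and $\psi^0$ have compact support, and the functions of $A$
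that occur preserve $\bigcap_kD(A^k)$. So the equations show that the first two time derivatives of $v$, $z$, $K(z)$ and $\theta$
at $t=0$ are smooth and vanish on $\Gamma$.

For small $b$, Theorem \ref{t:global} gives a global solution $\bar U$ with datum $\bar U^0$.
Its component $\bar z$ stays in a compact subset of $\mathcal I$, and $\bar z_t$ is bounded. If $b=0$, then $\bar U=0$.
With $C$ independent of $a$ and $R$,
\begin{equation}\label{size}
\|U^0-\bar U^0\|_k\le C|a|L^{(d-1)/2}R^{d/2-k}\qquad(0\le k\le s).
\end{equation}

Suppose that $U^0$ has a hyperbolic classical solution $U$ on $[0,RT]$. We derive a contradiction.
In Steps 3--5 we take $d\in\{2,3\}$, fix $a$ and let $R\to0$. Constants there may depend on $a$.

\step{Step 3: The relative energy.}
Hats now denote differences between $U$ and $\bar U$. Let
\[
J=\tfrac12\|\hat v\|_\gamma^2+\int_\Omega\Phi(z|\bar z)+\tfrac\beta2\|\hat\theta\|^2+\tfrac\tau{2\eta}\|\hat\bq\|^2 .
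\]
Since $\hat v=\gamma A(1+\gamma A)^{-1}\hat\psi$, we have $\|\hat v\|_\gamma^2\le\gamma\|\hat\bu\|^2$.
Hence $J(0)\le R^d\int e(P^0)$. The equations give
\begin{equation}\label{rel}
J'=-\eta^{-1}\|\hat\bq\|^2+\int_\Omega\bar z_t\big(K(z)-K(\bar z)-K'(\bar z)\hat z\big)\le C\int_\Omega G,
\qquad G=(K(z)-K(\bar z))\hat z .
\end{equation}
The inequality requires no bound on $z$. For small $|\hat z|$ it follows from Taylor's formula.
Otherwise both factors of $G$ are bounded away from zero by monotonicity, so each is at most $CG$ in modulus.

Let $J^*=R^d+\sup_{[0,RT]}J$. Testing the difference of the plate equations with $\hat w$ gives
\[
\int_\Omega G=\|\hat v\|_\gamma^2-\alpha\ip{\hat\theta,\hat z}-\frac d{dt}(\hat v,\hat w)_\gamma .
\]
Here
\[
\|\hat w(t)\|_\gamma\le C\|\hat z(0)\|_{L^{3/2}}+t\sqrt{2J^*}\le CR^{2d/3}+CR\sqrt{J^*}=o(1)\sqrt{J^*}.
\]
Put $\mathbf Q=\int_0^t\hat\bq$ and $m_0=\alpha\hat z(0)-\beta\hat\theta(0)$, so that $\|m_0\|^2\le CR^d$.
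By \eqref{p2}, $\alpha\hat z=\beta\hat\theta+\Div\mathbf Q+m_0$. By \eqref{p3},
\[
\alpha\ip{\hat\theta,\hat z}=\beta\|\hat\theta\|^2+\ip{\hat\theta,m_0}+\eta^{-1}\ip{\tau\hat\bq_t+\hat\bq,\mathbf Q}.
\]
After one integration by parts in time, the integral of this expression over $[0,RT]$ is $O(R)J^*$.
Thus $\int_0^{RT}\!\int_\Omega G=o(1)J^*$, and \eqref{rel} yields
\begin{equation}\label{upper}
\sup_{[0,RT]}J\le R^d\Big(\int e(P^0)+o(1)\Big).
\end{equation}
In particular, $\|v\|_{H^1}\le C$.

\step{Step 4: The solution ahead of the front.}
In this step let $P(t,y)=(z,\bu,\theta,\bq)(Rt,Ry)$ and $f(t,y)=\gamma^{-1}Rv(Rt,Ry)$. By \eqref{first},
\begin{equation}\label{scaled}
P_t+\sum_iB_i(P)\partial_iP=F:=\Big(f,\,0,\,\frac\alpha\beta f,\,-\frac R\tau\bq\Big),\qquad
\Delta f=\frac{R^2}\gamma(\Div\bu+f).
\end{equation}
We have $\|\nabla f\|_{L^2}\le CR^{2-d/2}$ and $\|f\|_{L^6}\le CR^{1-d/6}$. Hence $\|f\|_{H^1(D_0(t))}\le CR^{1/2}$.

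Put $E=P-\tilde P$ and
\[
X(t)=\|E(t)\|_{H^1(D_0(t))}+\sup_{0<\rho\le1/2}\rho\,\|E(t)\|_{H^3(D_\rho(t))}.
\]
This function is continuous, and $X(0)=0$. Suppose that $X\le\epsilon_0\le1$ on $[0,t_0]$.
The Gagliardo--Nirenberg inequality on the boxes gives the first of the bounds
\begin{equation}\label{Einf}
\|\nabla E\|_{L^\infty(D_\rho)}\le CX\rho^{-3/4}\quad(0<\rho\le1),\qquad\|E\|_{L^\infty(D_0)}\le CX .
\end{equation}
The second follows from the first by integrating along segments to the center of the box.

Apply the interior estimate
\[
\|\nabla^2h\|_{L^2(D_\rho)}\le C\big(\|\Delta h\|_{L^2(D_{\rho/2})}+\rho^{-2}\|h\|_{L^2(D_{\rho/2})}\big)
\]
to $h=\partial_if$. By \eqref{scaled}, $\|\Delta f\|_{H^1(D_{\rho/2})}\le CR^2\rho^{-1}$. Therefore
\begin{equation}\label{Fest}
\|F\|_{H^1(D_0)}\le CR^{1/2},\qquad\|F\|_{H^3(D_\rho)}\le CR^{1/2}\rho^{-2},\qquad\|f\|_{L^\infty(D_\rho)}\le C\rho^{-1/2}.
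\end{equation}
The last bound is obtained by interpolating between the first two.

Fix $\rho\in[0,\frac12]$ and consider the shrinking boxes $D^t=D_{\rho+g(t_0-t)/16}(t)$, $0\le t\le t_0$.
The left face moves with speed $c(a)+g/16$ and stays in $y_1\le c(a)t+\frac58$, where $\tilde\zeta=a$.
The other faces move inward with speed at least $\frac32c(0)$, while $c(\tilde\zeta)\le c(0)$ everywhere.
If $\epsilon_0$ is small, \eqref{Einf} shows that every face moves inward faster than the characteristic speeds of $P$.
So the boundary terms in the energy estimates for
\[
E_t+\sum_iB_i(P)\partial_iE=F-\sum_i\big(B_i(P)-B_i(\tilde P)\big)\partial_i\tilde P
\]
have the favorable sign.

Let $k\in\{1,3\}$. Moser's inequalities \cite[Chapter 2]{Ma} bound the commutators with derivatives of order at most $k$
by $C(1+\|\nabla E\|_{L^\infty})\|E\|_{H^k}$. They bound the sum on the right in $H^k$ by $C\|E\|_{H^k}$.
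The first derivatives of the symmetrizer are bounded by $C(1+|\nabla E|+|f|)$.
The estimates are justified at this regularity by Friedrichs mollification. Since $E(0)=0$ on $D_0(0)$, Gronwall's inequality gives
\[
\|E(t_0)\|_{H^k(D_\rho(t_0))}\le C\exp\Big(C\int_0^{t_0}\big(1+\|\nabla E\|_{L^\infty(D^t)}+\|f\|_{L^\infty(D^t)}\big)dt\Big)
\int_0^{t_0}\|F\|_{H^k(D^t)}\,dt .
\]
The exponential is bounded uniformly in $\rho$, because $(t_0-t)^{-3/4}$ is integrable.
By \eqref{Fest}, the last integral is at most $CR^{1/2}$ for $k=1$, and at most $CR^{1/2}/\rho$ for $k=3$.
Hence $X(t_0)\le CR^{1/2}$. For small $R$, a continuity argument gives $X\le CR^{1/2}$ on $[0,T]$. In particular,
\begin{equation}\label{close}
\|P(T)-\tilde P(T)\|_{L^\infty(D_0(T))}\to0 .
\end{equation}

\step{Step 5: Proof of part 1.}
By continuity, $(\bar z,\bar\bu,\bar\theta,\bar\bq)(RT,\cdot)=\Pi(0)+o(1)$ uniformly on $RD_0(T)$.
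Moreover $\nabla\hat v=\hat\bu-\gamma^{-1}\nabla A^{-1}\hat v$, and
\[
\|\nabla A^{-1}\hat v\|_{L^\infty}\le C\|\hat v\|_{H^1}\le C\sqrt J=o(1).
\]
The integrand of $J$ is nonnegative, so we may restrict it to $RD_0(T)$. Then \eqref{close} gives
\[
J(RT)\ge R^d\Big(\int_{D_0(T)}e(\tilde P(T))-o(1)\Big).
\]
For small $R$, this contradicts \eqref{upper} and \eqref{gap}.

It remains to check the size of the datum. We have $\|\Delta w^0\|_{L^\infty}\le|a|+|b|$ and $\|\bar U^0\|_1\le C|b|$.
By \eqref{size}, $\|U^0-\bar U^0\|_1$ is at most $C|a|^{1/2}$ for $d=2$, and at most $CR^{1/2}$ for $d=3$.
Choose $b$, then $a$, then $R$ small. This makes the datum and the time $RT$ as small as required.

\step{Step 6: Proof of part 2.}
Now $d=1$, $s=2$ and $\bar U=0$. Take $R=r|a|$, with $r$ small and fixed. Constants are now independent of $a$ and $r$.
Since $RL\le Cr$, the construction fits inside $\Omega$.

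By \eqref{rel}, $J$ is nonincreasing, so $\|v\|_{H^1}\le C|a|R^{1/2}$.
The function $f$ in \eqref{scaled} therefore satisfies $\|f\|_{H^1}\le C|a|R$.
Within $D_0(t)$, $\tilde\zeta$ is supported in an interval of length at most $3$, so $\|\tilde P\|_{H^3(D_0(t))}\le C|a|$.

Suppose that $\|E\|_{H^2(D_0(t))}\le\epsilon_0|a|$ on $[0,t_0]$. For small $\epsilon_0$, independent of $a$,
both ends of $D_0(t)$ move inward faster than the characteristic speeds.
The equation for $\Delta f=f_{yy}$ gives $\|F\|_{H^2(D_0(t))}\le C|a|R$ directly, with no loss near the ends.
The first derivatives of $P$ are $O(|a|)$. The $H^2$ energy estimate on $D_0(t)$ thus reads
\[
\|E(t)\|_{H^2(D_0(t))}\le C|a|\int_0^t\big(\|E\|_{H^2(D_0(t'))}+R\big)\,dt' .
\]
As $|a|T\le C$, we get $\|E\|_{H^2}\le Cr|a|$. For small $r$ this closes the continuity argument on $[0,T]$.

Restrict the integrand of $J$ to the rescaled support of $\tilde\zeta(T)$ in $D_0(T)$, and use
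$\|\partial_xA^{-1}v\|_{L^\infty}\le C|a|R^{1/2}$. This gives
\[
R\int e(P^0)\ge J(RT)\ge R\Big(\int_{D_0(T)}e(\tilde P(T))-C(r+R^{1/2})a^2\Big).
\]
For small $r$ and all small $a$, this contradicts \eqref{gap}.
Finally, with $r$ fixed, \eqref{size} gives $\|U^0\|_1\le C_r|a|^{1/2}$ and $\|U^0\|_2\le C_r|a|^{-1/2}$.
Choosing $a$ so that $C_r|a|^{-1/2}=M$ completes the proof. \qed

\appendix
\section{An Energy Identity for the Linearized Equation}

\begin{lemma}\label{l:energy}
Let $S(t)\ge\frac12$ be bounded symmetric operators on $\cH$, Lipschitz in $t\in[0,T]$, and let $\cR\in H^1(0,T;\cH)$.
Suppose that $W\in L^2(0,T;\cH)$ satisfies
\[
\partial_t\cL^{-1}W+Y=0,\qquad Y=SW+\cR,
\]
in the sense of distributions. Then $W\in C([0,T];\cH)$ and, with $\bq_Y$ the last component of $Y$,
\[
\frac d{dt}\Big(\frac12\ip{SW,W}+\ip{\cR,W}\Big)+\eta^{-1}\|\bq_Y\|^2=\frac12\ip{S_tW,W}+\ip{\cR_t,W}.
\]
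\end{lemma}

\begin{proof}
If $W\in H^1(0,T;\cH)$, then $W_t=-\cL Y$ and the identity follows from Lemma \ref{l:L}.
Apply Gronwall's inequality in both time directions and average over the starting time. This gives
\begin{equation}\label{sup}
\sup_t\|W\|\le C\big(\|W\|_{L^2(\cH)}+\|\cR\|_{H^1(\cH)}\big).
\end{equation}
In general, convolve in time with one-sided mollifiers $\varphi_n$, separately on $[0,2T/3]$ and on $[T/3,T]$.
The function $W_n=\varphi_n*W$ solves the same equation with $\cR$ replaced by
\[
\varphi_n*\cR+\varphi_n*(SW)-S(\varphi_n*W).
\]
By Friedrichs' commutator lemma, this converges to $\cR$ in $H^1$.
Estimate \eqref{sup}, applied to differences, shows that $W_n$ converges uniformly in $\cH$.
The integrated identity then passes to the limit.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ag} S. Agmon, \emph{Lectures on Elliptic Boundary Value Problems}, Van Nostrand, 1965.
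\bibitem{AL96} G. Avalos, I. Lasiecka, Exponential stability of a thermoelastic system without mechanical dissipation, \emph{Rend. Istit. Mat. Univ. Trieste} 28 suppl. (1996), 1--28.
\bibitem{AL98} G. Avalos, I. Lasiecka, Exponential stability of a thermoelastic system with free boundary conditions without mechanical dissipation, \emph{SIAM J. Math. Anal.} 29 (1998), 155--182.
\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979).
\bibitem{DH} C. M. Dafermos, W. J. Hrusa, Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics, \emph{Arch. Rational Mech. Anal.} 87 (1985).
\bibitem{Di} R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, \emph{Indiana Univ. Math. J.} 28 (1979).
\bibitem{GS} M. Grasselli, M. Squassina, Exponential stability and singular limit for a linear thermoelastic plate with memory effects, \emph{Adv. Math. Sci. Appl.} 16 (2006).
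\bibitem{HR} Y. Hu, R. Racke, Formation of singularities in one-dimensional thermoelasticity with second sound, \emph{Quart. Appl. Math.} 72 (2014).
\bibitem{LPW17} I. Lasiecka, M. Pokojovy, X. Wan, Global existence and exponential stability for a nonlinear thermoelastic Kirchhoff--Love plate, \emph{Nonlinear Anal. Real World Appl.} 38 (2017); arXiv:1612.00798.
\bibitem{LPW} I. Lasiecka, M. Pokojovy, X. Wan, Long-time behavior of quasilinear thermoelastic Kirchhoff--Love plates with second sound, \emph{Nonlinear Anal.} 186 (2019); arXiv:1811.01138.
\bibitem{LW} I. Lasiecka, M. Wilke, Maximal regularity and global existence of solutions to a quasilinear thermoelastic plate system, \emph{Discrete Contin. Dyn. Syst.} 33 (2013); arXiv:1211.3271.
\bibitem{LV} N. Leger, A. Vasseur, Relative entropy and the stability of shocks and contact discontinuities for systems of conservation laws with non-BV perturbations, \emph{Arch. Ration. Mech. Anal.} 201 (2011); arXiv:1008.3113.
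\bibitem{Ma} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.
\bibitem{MRSV} J. E. Mu\~noz Rivera, R. Racke, M. Sep\'ulveda, O. Vera Villagr\'an, On exponential stability for thermoelastic plates: comparison and singular limits, \emph{Appl. Math. Optim.} 84 (2021).
\bibitem{RU} R. Racke, Y. Ueda, Nonlinear thermoelastic plate equations -- global existence and decay rates for the Cauchy problem, \emph{J. Differential Equations} 263 (2017).
\bibitem{Si} T. C. Sideris, Formation of singularities in three-dimensional compressible fluids, \emph{Comm. Math. Phys.} 101 (1985).
\end{thebibliography}
\end{document}
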